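\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bM}{\bar{M}}
\newcommand{\bfR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Second order estimates for parabolic equations]
{A Short Proof of Second Order Estimates for Fully Nonlinear
Parabolic Equations on Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the global and boundary second derivative
estimates of Guan, Shi and Sui for concave parabolic equations of Hessian
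type. One elementary inequality replaces the case analysis of earlier
proofs, and two growth conditions on the operator are not needed.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the {\em a priori} bound for second
derivatives of solutions to
\begin{equation}
\label{eq}
f(\lambda(\nabla^2 u + \chi)) = e^{u_t + \psi}
\quad \mbox{in $M_T := M \times (0,T]$}.
\end{equation}
Here $(\bM, g)$ is a compact Riemannian manifold of dimension $n \geq 2$
with interior $M$ and smooth, possibly empty, boundary $\partial M$.
The function $\psi$ and the symmetric $(0,2)$ tensor $\chi$ are smooth,
and $\lambda(\cdot)$ stands for the eigenvalues with respect to $g$.

The elliptic theory goes back to Caffarelli, Nirenberg and
Spruck~\cite{CNS}; on manifolds it was developed in \cite{Li},
\cite{Guan99}, \cite{Urbas}, \cite{Guan14} and \cite{Guan23}, among other
papers. As in \cite{CNS}, $f$ is a smooth symmetric function on an open
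symmetric convex cone $\Gamma \subset \bfR^n$ which has its vertex at the
origin and contains the positive orthant. We require
\begin{equation}
\label{str}
f_i := \frac{\partial f}{\partial \lambda_i} > 0 \;\; (1 \leq i \leq n)
\quad \mbox{and} \quad \mbox{$f$ is concave in $\Gamma$},
\end{equation}
and, for the boundary estimate only,
\begin{equation}
\label{nondeg}
\limsup_{\lambda \to \lambda_0} f(\lambda) \leq 0
\quad \mbox{for all $\lambda_0 \in \partial \Gamma$}.
\end{equation}
A function $u$ is {\em admissible} where
$\lambda[u] := \lambda(\nabla^2 u + \chi)$ lies in $\Gamma$.

Put $\Sigma = \partial M \times [0,T]$ and
$\partial M_T = \Sigma \cup (\bM \times \{0\})$. Throughout,
$u \in C^{4,2}(M_T) \cap C^{2,1}(\ol{M_T})$ is a solution of \eqref{eq},
admissible in $M_T$, with smooth initial and boundary values
\begin{equation}
\label{data}
u(\cdot, 0) = \varphi^b \;\; \mbox{in $\bM$}, \qquad
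u = \varphi^s \;\; \mbox{on $\Sigma$}.
\end{equation}
We prove the main theorem of Guan, Shi and Sui~\cite[Theorem~1.1]{GSS}
in the following form.

\begin{theorem}
\label{main}
Assume \eqref{str}, and let $\ul u \in C^{2,1}(\ol{M_T})$ be admissible
in $\ol{M_T}$ with
\begin{equation}
\label{sub}
f(\lambda[\ul u]) \geq e^{\ul u_t + \psi} \quad \mbox{in $M_T$}.
\end{equation}
Then
\begin{equation}
\label{global}
\sup_{M_T} |\nabla^2 u| \leq
C_1 \Big(1 + \max_{\partial M_T} |\nabla^2 u|\Big).
\end{equation}
In particular $\nabla^2 u$ is bounded a priori when $M$ is closed.
If in addition \eqref{nondeg} holds and
\begin{equation}
\label{subb}
\ul u(\cdot, 0) \leq \varphi^b \;\; \mbox{in $\bM$}, \qquad
\ul u = \varphi^s \;\; \mbox{on $\Sigma$},
\end{equation}
then
\begin{equation}
\label{bdry}
\max_{\partial M_T} |\nabla^2 u| \leq C_2.
\end{equation}
\end{theorem}

\begin{remark}
\label{dep}
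Apart from $f$, $\chi$ and $(\bM, g)$, the constant $C_1$ depends only on
\[ \sup_{M_T} (|u| + |\nabla u|), \quad |\psi|_{C^{2,1}(\ol{M_T})}, \quad
|\ul u|_{C^{2,1}(\ol{M_T})}, \quad
\inf_{M_T} \dist(\lambda[\ul u], \partial \Gamma). \]
The constant $C_2$ depends also on $|\varphi^b|_{C^2(\bM)}$ and on the
parabolic norm
$\sum_{j + 2l \leq 4} \sup_\Sigma |\nabla^j \partial_t^l \varphi^s|$.
Neither involves $T$ or $\sup_{M_T} |u_t|$ explicitly.
In \cite[Remark~1.2]{GSS} the norm listed for $\varphi^s$ is that of
$C^{4,1}$. The proof there also differentiates $\varphi^s_t$, and
Remark~\ref{example} shows that the $C^{4,1}$ norm alone cannot suffice.
\end{remark}

\begin{remark}
Theorem~1.1 of \cite{GSS} assumes all of the hypotheses above and two more:
$f(R, \ldots, R) \to \infty$ as $R \to \infty$ and, for \eqref{bdry}, a
bound $\sum f_i \lambda_i \geq -K(1 + \sum f_i)$ on each set
$\{a \leq f \leq b\}$ with $0 < a < b$. Its authors expected these two to be
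unnecessary, as they are for elliptic equations by Guan~\cite{Guan23}.
Under \eqref{nondeg}, admissibility of $\ul u$ in $\ol{M_T}$ follows from
admissibility in $M_T$ and \eqref{sub}.
\end{remark}

The proofs in \cite{GSS} and \cite{Guan23} are built on a dichotomy due to
Guan: at each point, either the subsolution yields a strict differential
inequality or the linearized operator is uniformly elliptic. The two
alternatives are then followed separately. Versions of the dichotomy are
used by Sz\'ekelyhidi~\cite{Sz}, Phong and T\^o~\cite{PT} and, recently,
Yuan~\cite{Yuan}; Jiao~\cite{Jiao} treats parabolic equations by means of
strict subsolutions. Our proof differs from these in four places.

First, a single inequality, Lemma~\ref{key}, takes the place of the
dichotomy. It comes from a rank one perturbation of the subsolution and is
close in spirit to the barrier constructions of Jiang and
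Trudinger~\cite{JT}.

Second, in the global estimate we differentiate the equation in a rotating
frame. The test function is of the kind used in \cite{Urbas, Guan14}, but
we need neither the formula for second derivatives of a function of
eigenvalues \cite[Theorem~5.1]{Andrews} nor the splitting of indices in
\cite{Urbas}. The rotation extracts the same positive term as that formula;
a related use of skew-symmetric matrices occurs in Krylov~\cite{Krylov}.

Third, near the boundary we differentiate only along vector fields that are
parallel in the normal direction. The quantity $\sum f_i |\lambda_i|$, whose
control takes up most of \cite[Lemma~3.1]{GSS} and requires
\cite[Proposition~2.19]{Guan14}, then never appears. The barrier itself is
classical. It combines the subsolution barrier of \cite{HRS, GS, Guan99}
with the square of the tangential gradient, a device of
Ivochkina~\cite{Iv}.

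Fourth, for the double normal derivative we use Trudinger's
idea~\cite{Trudinger} of working at an extremal boundary point; see
\cite{PR} for a recent geometric account in $\bfR^n$. Our choice of the
point lets Lemma~\ref{key} do the rest, with no passage to a limiting
operator.

Sections~\ref{secG} and \ref{secB} contain the proofs of \eqref{global} and
\eqref{bdry}, respectively. They rely only on the Ricci identities, the weak
maximum principle, and the basic properties of functions of eigenvalues
recalled below.

Components are taken in orthonormal frames and repeated indices are summed.
The norm $|v|_{C^{k,1}}$ is the sum of the suprema of
$|v|, \ldots, |\nabla^k v|$ and $|v_t|$. The letter $C$ and the symbol
$O(\cdot)$ refer to constants controlled as in Remark~\ref{dep}.
Numbered references to \cite{GSS} are to its arXiv version.

\section{Global estimates for second derivatives}
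\label{secG}

Let $\cS$ be the set of symmetric matrices $A$ with $\lambda(A) \in \Gamma$
and $f(\lambda(A)) > 0$, and put
\[ F(A) = \log f(\lambda(A)), \qquad
F^{ij}(A) = \frac{\partial F}{\partial A_{ij}}(A). \]
We use the following standard consequences of \eqref{str}; see
\cite[Section~3]{CNS}. The set $\cS$ is open, convex and stable under adding
nonnegative matrices. On it $F$ is smooth, concave and invariant under
orthogonal conjugation. The matrix $\{F^{ij}(A)\}$ is positive definite and
is diagonal whenever $A$ is, so it commutes with $A$.
Concavity at ${\bf 1} = (1, \ldots, 1)$ gives
$f(\lambda) \leq f({\bf 1}) + f_1({\bf 1}) \sum (\lambda_i - 1)$, whence
\begin{equation}
\label{trace}
\tr A \geq -C \quad \mbox{for $A \in \cS$}.
\end{equation}

With $U = \nabla^2 u + \chi$ and $\ul U = \nabla^2 \ul u + \chi$,
\eqref{eq} and \eqref{sub} become
\[ F(U) = u_t + \psi, \qquad F(\ul U) \geq \ul u_t + \psi. \]
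Write $F^{ij} = F^{ij}(U)$ and
\[ \cL v = F^{ij} \nabla_{ij} v - v_t, \qquad \cT = 1 + \sum F^{ii}. \]
The Ricci identities give
\begin{equation}
\label{ricci}
\nabla_k U_{ij} = \nabla_i U_{kj} + O(1), \qquad
\nabla_{ii} U_{jj} = \nabla_{jj} U_{ii} + O(1 + |U|)
\end{equation}
for fixed $i, j, k$. Differentiating the equation once and commuting
derivatives, we get
\begin{equation}
\label{once}
F^{ij} \nabla_i \nabla_j \nabla_k u - \nabla_k u_t = O(\cT).
\end{equation}

For constants $0 < b \leq 1 \leq a$, to be fixed below, let
\[ \eta = b |\nabla u|^2 + a (\ul u - u). \]
Let the maximum of $e^{\eta} U(\xi, \xi)$ over $\ol{M_T}$ and unit vectors
$\xi$ be attained at $(x_0, t_0)$ and $\xi = e_1$. Complete $e_1$ to an
orthonormal basis in which $U(x_0, t_0)$ is diagonal, with entries
$\lambda_1 \geq \cdots \geq \lambda_n$, and extend the basis by parallel
transport along geodesics from $x_0$.

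\begin{proposition}
\label{prop}
Suppose that $(x_0, t_0) \in M_T$ and $\lambda_1 \geq a/b$.
Put $H = \sum F^{ii} \lambda_i^2$. Then at $(x_0, t_0)$,
\begin{equation}
\label{atmax}
b H + a \cL (\ul u - u) \leq C (b^2 H + \cT),
\end{equation}
where $C$ does not depend on $a$ or $b$.
\end{proposition}

\begin{proof}
By \eqref{trace} we have $|U| \leq C \lambda_1$, and so
\begin{equation}
\label{gradeta}
|\nabla \eta| \leq C (b \lambda_1 + a) \leq C b \lambda_1.
\end{equation}
Write $\eta_i = \nabla_i \eta (x_0, t_0)$. Since $\log U_{11} + \eta$ has a
local maximum at $(x_0, t_0)$,
\begin{equation}
\label{max}
\nabla_i U_{11} = - \lambda_1 \eta_i, \qquad
\cL \eta \leq \sum F^{ii} \eta_i^2 - \frac{\cL U_{11}}{\lambda_1}.
\end{equation}

Let $\gamma$ be the geodesic from $x_0$ with velocity $e_1$. Define a
constant skew-symmetric matrix $Q$ by
\[ Q e_1 = - \sum_{i > 1} \eta_i e_i, \qquad
Q e_i = \eta_i e_1 \;\; (i > 1), \]
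and let $A(s)$ be the matrix of $U(\gamma(s), t_0)$ in the orthonormal frame
$\{e^{sQ} e_i\}$. For each $i$,
\[ A_{ii}''(0) = \nabla_{11} U_{ii} + 4 (\nabla_1 U)(Q e_i, e_i)
+ 2 U(Q e_i, Q e_i) + 2 U(Q^2 e_i, e_i). \]
Denote the sum of the last three terms by $\theta_i$. Since $\tr A(s)$ does
not depend on the frame, $\sum \theta_i = 0$. For $i > 1$, by \eqref{ricci},
\eqref{max} and \eqref{gradeta},
\[ \theta_i = 4 \eta_i \nabla_1 U_{1i} + 2 (\lambda_1 - \lambda_i) \eta_i^2
= - 2 (\lambda_1 + \lambda_i) \eta_i^2 + O(\lambda_1). \]
Now $F(A(s)) = (u_t + \psi)(\gamma(s), t_0)$, so the concavity of $F$ gives
\[ \nabla_{11} (u_t + \psi) \leq \sum F^{ii} A_{ii}''(0)
= \sum F^{ii} \nabla_{11} U_{ii} + \sum_{i > 1} (F^{ii} - F^{11}) \theta_i. \]
With \eqref{ricci} and $\tau_i := \lambda_i/\lambda_1$ this yields
\[ \frac{\cL U_{11}}{\lambda_1} \geq
2 \sum (F^{ii} - F^{11}) (1 + \tau_i) \eta_i^2 - C \cT. \]
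Insert this in \eqref{max}. Since $\tau_i \leq 1$,
$-(1 + 2 \tau_i) \leq \tau_i^2$ and $F^{11} \leq H/\lambda_1^2$, we find
\[ \begin{aligned}
\cL \eta
& \leq \sum \big(2 (1 + \tau_i) F^{11} - (1 + 2 \tau_i) F^{ii}\big) \eta_i^2
  + C \cT \\
& \leq \frac{5 |\nabla \eta|^2}{\lambda_1^2} H + C \cT
  \leq C (b^2 H + \cT).
\end{aligned} \]
On the other hand, \eqref{once} shows that
\[ \cL |\nabla u|^2 = 2 F^{ij} \nabla_{ik} u \nabla_{jk} u + O(\cT)
\geq H - C \cT. \]
The last two inequalities give \eqref{atmax}.
\end{proof}

The next lemma is used once in this section and three times in the next.

\begin{lemma}
\label{key}
For each compact set $K \subset \cS$ there is $\varepsilon > 0$ such that
\begin{equation}
\label{keyineq}
F^{ij}(A) (B_{ij} - A_{ij} + \xi_i \xi_j)
\geq F(B) - F(A) + \varepsilon \Big(1 + \sum F^{ii}(A)\Big)
\end{equation}
for all $A \in \cS$, all $B \in K$ and all unit vectors $\xi$.
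\end{lemma}

\begin{proof}
The matrices $B + \xi \otimes \xi$ form a compact subset of $\cS$, and the
continuous function $F(B + \xi \otimes \xi) - F(B)$ of $(B, \xi)$ has a
positive minimum. So for a small $\varepsilon > 0$, independent of $B$ and
$\xi$, the matrix $B' = B + \xi \otimes \xi - \varepsilon I$ lies in $\cS$
and satisfies $F(B') \geq F(B) + \varepsilon$. By concavity,
$F^{ij}(A) (B'_{ij} - A_{ij}) \geq F(B') - F(A)$, and \eqref{keyineq}
follows.
\end{proof}

Because $f(\lambda[\ul u]) \geq e^{\ul u_t + \psi}$, the values of $\ul U$
lie in a compact subset of $\cS$ determined by the quantities in
Remark~\ref{dep}. Taking $A = U$ and $B = \ul U$ in Lemma~\ref{key}, and
noting that $F(\ul U) - F(U) \geq \ul u_t - u_t$, we obtain
\begin{equation}
\label{Lsub}
\cL (\ul u - u) + F^{ij} \xi_i \xi_j \geq \varepsilon \cT
\quad \mbox{in $M_T$, for every unit vector $\xi$}.
\end{equation}

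We can now prove \eqref{global}. In the situation of
Proposition~\ref{prop} we have
$a F^{11} \leq a H/\lambda_1^2 \leq b^2 H$. Hence \eqref{atmax} and
\eqref{Lsub} with $\xi = e_1$ give
\[ b H + a \varepsilon \cT \leq C_0 (b^2 H + \cT) \]
for some $C_0 \geq 1$ independent of $a$ and $b$. This is impossible if we
fix $b = 1/C_0$ and $a = 1 + C_0/\varepsilon$. With this choice, either
$(x_0, t_0) \in \partial M_T$ or $\lambda_1 < a/b$. Therefore
\[ U \leq e^{\osc \eta} \Big(\frac{a}{b} + \max_{\partial M_T} |U|\Big) g
\quad \mbox{in $M_T$}, \]
and \eqref{global} follows from \eqref{trace}.

\section{Second order boundary estimates}
\label{secB}

From now on we assume \eqref{nondeg} and \eqref{subb} as well. At $t = 0$
we have $\nabla^2 u = \nabla^2 \varphi^b$, so only $\Sigma$ has to be
considered. By concavity $\cL (\ul u - u) \geq 0$, so $\ul u \leq u$ by the
maximum principle.

Let $d$ be the distance to $\partial M$. In a collar where $d$ is smooth, put
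$\nu = \nabla d$. Functions and vector fields given on the boundary are
extended to the collar by parallel transport along the normal geodesics. In
particular this extends $\varphi := \varphi^s$. It also extends local
orthonormal frames $e_1, \ldots, e_{n-1}, e_n = \nu$, which we take, with
uniform bounds, over balls in $\partial M$ of a fixed radius. Greek indices
run from $1$ to $n-1$.

Since $u = \ul u = \varphi$ and $\nabla_n \varphi = 0$ on $\Sigma$,
\begin{equation}
\label{tang}
U_{\alpha \beta} = \nabla_{\alpha \beta} \varphi + \chi_{\alpha \beta}
+ \nabla_n u \, \nabla_{\alpha \beta} d \quad \mbox{on $\Sigma$},
\end{equation}
and the same formula holds for $\ul U$ and $\ul u$. Thus
$|U_{\alpha \beta}| \leq C$ on $\Sigma$. The remaining components are
estimated with the following lemma.

\begin{lemma}
\label{barrier}
Let $X$ be a smooth time-independent vector field along $\partial M$, not
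necessarily tangent to it, and let $q$ be a smooth function on $\Sigma$,
with $|X|_{C^2} + |q|_{C^{2,1}} \leq \Lambda$. If $Xu + q \geq 0$ on
$\Sigma$, with equality at a point $P_0$, then
\[ \nabla^2 u (X, \nu) \geq - C \quad \mbox{at $P_0$}, \]
where $C$ depends also on $\Lambda$.
\end{lemma}

\begin{proof}
Put $E = \sum_\alpha F^{ij} U_{i \alpha} U_{j \alpha}$. By \eqref{once}, and
because $\nabla_n X = 0$,
\[ \cL (Xu) = 2 (\nabla_\alpha X)^k F^{\alpha j} U_{jk} + O(\cT). \]
The matrices $\{F^{ij}\}$ and $U$ commute, so their product is symmetric.
By the Cauchy--Schwarz inequality for $\{F^{ij}\}$,
\[ |F^{\alpha j} U_{jk}| = |F^{kj} U_{j \alpha}| \leq \sqrt{\cT E}. \]
Consequently
\begin{equation}
\label{LX}
|\cL (Xu)| \leq C \big(\cT + \sqrt{\cT E}\big).
\end{equation}

Let $w_\alpha = e_\alpha (u - \varphi)$ and $W = \sum w_\alpha^2$. The
function $W$ does not depend on the frame and vanishes on $\Sigma$ together
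with its gradient. The bound \eqref{LX} applies to $e_\alpha$ in place of
$X$, and $\nabla_i w_\alpha = U_{i \alpha} + O(1)$. Hence
\[ \cL W = 2 F^{ij} \nabla_i w_\alpha \nabla_j w_\alpha
+ 2 w_\alpha \cL w_\alpha \geq E - C \big(\cT + \sqrt{\cT E}\big). \]
The function $Z = Xu + q - W$ therefore satisfies
\[ \cL Z \leq - E + C \big(\cT + \sqrt{\cT E}\big) \leq C \cT. \]

Next consider, in $\Omega = \{0 < d < \delta\} \times (0, T]$,
\[ v = u - \ul u + \delta d - \frac{d^2}{2} \geq \frac{\delta d}{2}. \]
By \eqref{Lsub} with $\xi = \nu$, we can fix $\delta$ so small that
\[ \cL v = - \cL (\ul u - u) - F^{nn} + (\delta - d) F^{ij} \nabla_{ij} d
\leq - \frac{\varepsilon}{2} \cT \quad \mbox{in $\Omega$}. \]

We have $Z \geq - C d$ on the parabolic boundary of $\Omega$. Indeed,
$Z \geq 0$ on $\Sigma$, $Z$ is bounded where $d = \delta$, and
$|\nabla Z| \leq C$ at $t = 0$, where $u = \varphi^b$. So for a large
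controlled constant $N$, the function $Z + N v$ is nonnegative on this
boundary and satisfies $\cL (Z + N v) < 0$ in $\Omega$. By the maximum
principle it is nonnegative in $\Omega$. As it vanishes at $P_0$, we
conclude that
\[ \nabla^2 u (X, \nu) = \nabla_n Z \geq - N \nabla_n v \geq - C
\quad \mbox{at $P_0$}. \qedhere \]
\end{proof}

If $X$ is tangent to $\partial M$ and $q = - X \varphi$, then $Xu + q$
vanishes identically on $\Sigma$. Taking $X = \pm \zeta e_\alpha$, with
$\zeta$ a cut-off function on $\partial M$, we obtain
\begin{equation}
\label{mixed}
|U_{\alpha n}| \leq C \quad \mbox{on $\Sigma$}.
\end{equation}
In view of \eqref{trace}, the proof of \eqref{bdry} will be complete once we
show that
\begin{equation}
\label{normal}
U_{nn} \leq C \quad \mbox{on $\Sigma$}.
\end{equation}

By \eqref{nondeg}, each set $\{A \in \cS : F(A) \geq c\}$ is closed in the
space of symmetric matrices. Hence $U \in \cS$ on $\Sigma$, and there
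\[ F(U) = h \leq F(\ul U), \qquad h := \varphi_t + \psi. \]
For $r \in \bfR$ define on $\Sigma$
\[ U[r] = \begin{pmatrix} U_{\alpha \beta} & 0 \\ 0 & r \end{pmatrix}. \]
The matrix $U[U_{nn}]$ is the average of $U$ and its conjugate under the
reflection $e_n \mapsto - e_n$. By concavity it lies in $\cS$ and
$F(U[U_{nn}]) \geq h$.

Consider the set of numbers $r$ such that $U[r] \in \cS$ and
$F(U[r]) \geq h$ everywhere on $\Sigma$. It contains $\max_\Sigma U_{nn}$,
it is closed, and it is bounded below by $-C$ because of \eqref{trace}. Let
$R$ be its least element. Since $\Sigma$ is compact and $\cS$ is open,
minimality forces $F(U[R]) = h$ at some point $P_0 = (x_0, t_0) \in \Sigma$.
As $F(U[r])$ is strictly increasing in $r$, it follows that
$R \leq U_{nn}(P_0)$.

We claim that $R \leq C$. For this we may suppose that
$R \geq \ul U_{nn}(P_0) + 1$. Fix a frame near $x_0$ and let
\[ A = U[R](P_0), \qquad G^{ij} = F^{ij}(A), \qquad \cT_0 = 1 + \sum G^{ii}. \]
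A rotation of $e_1, \ldots, e_{n-1}$ diagonalizes $A$, so
$G^{\alpha n} = 0$. Lemma~\ref{key}, applied with this $A$, with
$B = \ul U(P_0)$ and with $\xi = e_n$, gives
\[ G^{\alpha \beta} (\ul U_{\alpha \beta} - U_{\alpha \beta})
\geq \varepsilon \cT_0 + G^{nn} (R - \ul U_{nn} - 1)
\geq \varepsilon \cT_0 \quad \mbox{at $P_0$}. \]
Put $\kappa(x) = - G^{\alpha \beta} \nabla_{\alpha \beta} d(x)/\cT_0$ for
$x \in \partial M$ near $x_0$. By \eqref{tang} the last inequality says that
$\kappa \nabla_n (u - \ul u) \geq \varepsilon$ at $P_0$. Since
$0 \leq \nabla_n (u - \ul u) \leq C$ on $\Sigma$, we get
\begin{equation}
\label{kappa}
\kappa(x_0) \geq \varepsilon/C.
\end{equation}

At the points of $\Sigma$ where the frame is defined, concavity and the
choice of $R$ give
\[ G^{\alpha \beta} \big(U_{\alpha \beta} - U_{\alpha \beta}(P_0)\big)
\geq F(U[R]) - F(A) \geq h - h(P_0), \]
with equality at $P_0$. Multiply by $\zeta/\cT_0$, where $\zeta \geq 0$ is a
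cut-off function on $\partial M$ supported in the domain of the frame, with
$\zeta(x_0) = 1$. By \eqref{tang} the result is $Xu + q \geq 0$ on $\Sigma$,
with equality at $P_0$, where $X = - \zeta \kappa \nu$ and
\[ q = \frac{\zeta}{\cT_0} \Big(G^{\alpha \beta}
\big(\nabla_{\alpha \beta} \varphi + \chi_{\alpha \beta}
- U_{\alpha \beta}(P_0)\big) - h + h(P_0)\Big). \]
The constants $G^{\alpha \beta}/\cT_0$ and $1/\cT_0$ have absolute value at
most $1$, so $|X|_{C^2} + |q|_{C^{2,1}} \leq C$. Lemma~\ref{barrier} now
gives $\kappa(x_0) \nabla_{nn} u (P_0) \leq C$. By \eqref{kappa},
$R \leq U_{nn}(P_0) \leq C$, as claimed.

It follows that all values of $U[R]$ lie in the compact set
\[ K' = \big\{B \in \cS : |B| \leq C, \; F(B) \geq \min\nolimits_\Sigma h\big\}. \]
Let $\varepsilon'$ be the constant of Lemma~\ref{key} for $K'$. At an
arbitrary point of $\Sigma$, apply that lemma with $A = U$, $B = U[R]$ and
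$\xi = e_n$. Since $F(U[R]) \geq F(U)$, it gives
\[ F^{nn} (U_{nn} - R - 1) \leq - 2 F^{\alpha n} U_{\alpha n}
- \varepsilon' \cT. \]
By \eqref{mixed} and $|F^{\alpha n}| \leq \sqrt{F^{nn} \cT}$, the right hand
side is at most $C F^{nn}/\varepsilon'$. Thus
$U_{nn} \leq R + 1 + C/\varepsilon'$. This is \eqref{normal}, and
Theorem~\ref{main} is proved. \qed

\begin{remark}
\label{example}
The following example, which is not used above, shows that $C_2$ must depend
on more than one time derivative of $\varphi^s$. Let $M$ be the unit disc,
$\chi = 0$, $\psi = 0$, and
$f = \lambda_1 \lambda_2/(\lambda_1 + \lambda_2)$ on the positive quadrant.
For small $T$ take $\varphi^b = |x|^2 - 1$ and $\varphi^s = \varphi(t)$, where
$\varphi = 0$ near $t = 0$, $0 \leq \varphi' \leq \log 4$ and
$\varphi'(T) = \log 4$. Then $\ul u = \varphi + 4(|x|^2 - 1)$ satisfies
\eqref{sub} and \eqref{subb}, and a smooth convex solution $u$ exists by
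\cite[Theorem~1.9(i)]{GSS}. It is radial by uniqueness. The maximum principle
and convexity give $0 \leq u_t \leq \log 4$ and $|\nabla u| \leq 8$.

At $|x| = 1$, $t = T$ the equation reads $f(u_{rr}, u_r) = 4$, which forces
$u_r > 4$. So $u(\cdot, T) - \varphi^b$ is $O(T)$, while its radial derivative
exceeds $2$ on $\partial M$. Hence $\sup |\nabla^2 u| \to \infty$ as
$T \to 0$. By \eqref{global}, also
$\max_{\partial M_T} |\nabla^2 u| \to \infty$, although
$|\varphi^s|_{C^{4,1}}$, $|u|_{C^{1,1}}$ and the other quantities in
Remark~\ref{dep}, except $\sup |\varphi''|$, stay under control.
\end{remark}

\end{document}
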